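\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\Om}{|\Omega\rangle}

\begin{document}

\begin{center}
{\Large\bf Completeness of the Bethe states of the homogeneous\\[4pt]
XXZ spin-$\frac12$ chain with arbitrary boundary fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

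\begin{abstract}
The eigenvalue problem of the open XXZ spin-$\frac12$ chain with non-diagonal boundary fields is studied at the homogeneous point, for any anisotropy $\cosh\eta\neq\pm1$. It is proven that, for generic fields, the Bethe states of the inhomogeneous $T-Q$ relation are non-zero and form a basis. The non-generic fields are then treated. All eigenspaces of the transfer matrix are one-dimensional if and only if the fields avoid an explicit set of codimension three, and off this set a closed formula gives every eigenstate. The Nepomechie--Ravanini conjecture, that for constrained fields two conventional $T-Q$ relations give the whole spectrum, is also proven.

\vspace{0.5cm}\noindent{\it PACS:} 75.10.Pq, 02.30.Ik, 03.65.Fd
\end{abstract}

\section{Introduction}

This paper concerns the eigenstates of the open XXZ spin-$\frac12$ chain
\begin{align}
H&=\sum_{j=1}^{N-1}\left\{\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\cosh\eta\,\sigma_j^z\sigma_{j+1}^z\right\}
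+\vec h_-\cdot\vec\sigma_1+\vec h_+\cdot\vec\sigma_N,\nonumber\\
\vec h_\pm&=\frac{\sinh\eta}{\sinh\alpha_\pm\cosh\beta_\pm}
\left(\cosh\theta_\pm,\ i\sinh\theta_\pm,\ \mp\cosh\alpha_\pm\sinh\beta_\pm\right).\label{H}
\end{align}
Here $N\geq2$. The parameters are complex, and the only standing assumption is
\begin{equation}
\sinh\eta\,\sinh\alpha_-\cosh\beta_-\sinh\alpha_+\cosh\beta_+\neq0.\label{standing}
\end{equation}
In particular $q=e^\eta$ may be a root of unity.

The commuting transfer matrices of the model are due to Sklyanin \cite{Skl}. The off-diagonal Bethe Ansatz (ODBA) expresses their eigenvalues through an inhomogeneous $T-Q$ relation \cite{CYSW}. Zhang, Li, Cao, Yang, Shi and Wang \cite{Z} attached a Bethe state to this relation and showed that it satisfies the eigenvalue equation. A derivation by the modified algebraic Bethe Ansatz was given in \cite{BP,ABGP}. For generic inhomogeneous parameters, completeness follows from the separation of variables (SoV) \cite{FKN,KMN,MN}. The Hamiltonian (\ref{H}), however, belongs to the homogeneous point, where the SoV basis collapses. The states of \cite{Z} have a limit there, but this does not show that the limits are non-zero or that they exhaust the eigenstates. At the homogeneous point, completeness of the eigenvalues was argued for generic parameters in \cite{CYSW2} and tested numerically in \cite{Qsys}.

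When the boundary parameters obey a constraint involving an integer $M$, there is a conventional $T-Q$ relation \cite{Nep,CLSW}. On numerical grounds, Nepomechie and Ravanini \cite{NR} proposed that two such relations, with $M$ and $N-1-M$ roots, together give the whole spectrum. The associated invariant subspaces are known \cite{dGN,ZKP}, and the algebraic Bethe Ansatz has been set up on them \cite{CGJS}. A proof of completeness is listed as an open question by Wu, Chen, Cao and Zhang \cite{WCCZ}, who also found coinciding levels at special boundary parameters.

We solve these problems for the homogeneous chain. Theorem \ref{T1} characterizes the eigenvalues and their multiplicities for all parameters. Theorem \ref{T2} gives the exact normalization of the Bethe states. It shows that they form a basis for every $\eta$ and generic fields, and also that on certain hypersurfaces all the states of \cite{Z} vanish. Theorem \ref{T3} removes genericity. Call the fields \emph{exceptional} if they can be written in the form (\ref{H}) with
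\begin{equation}
\begin{gathered}
\alpha_-+\alpha_+=k\eta,\qquad\beta_-+\beta_+=l\eta,\qquad\theta_--\theta_+=m\eta,\\
k,l,m\in\Zb,\qquad N-1-|k|-|l|-|m|\in\{0,2,4,\dots\}.
\end{gathered}\label{exc}
\end{equation}
Then every eigenvalue of the transfer matrix determines its eigenstate if and only if the fields are not exceptional. Theorem \ref{T4} proves the conjecture of \cite{NR}. Our strategy of comparing the Hilbert space with an algebra of functions on a solution set is the one used by Mukhin, Tarasov and Varchenko for the periodic XXX chain \cite{MTV}.

Section 2 fixes the notation and puts the ODBA relations in a form suited to the homogeneous point. Section 3 introduces a gauge transformation and shows when the reference state generates the Hilbert space. The four theorems are given in Section 4, and Section 5 contains some final remarks. The longer proofs are collected in Appendices A--D.

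\section{ODBA solution}

We use the conventions of \cite{Z}. Let $\Hs=(\Cb^2)^{\otimes N}$ and
\begin{gather*}
R(u)=\frac1{\sinh\eta}\begin{pmatrix}\sinh(u+\eta)&0&0&0\\0&\sinh u&\sinh\eta&0\\0&\sinh\eta&\sinh u&0\\0&0&0&\sinh(u+\eta)\end{pmatrix},\\
K(u|\alpha,\beta,\theta)=2\sinh\alpha\cosh\beta\cosh u+2\cosh\alpha\sinh\beta\sinh u\,\sigma^z
+\sinh2u\begin{pmatrix}0&e^\theta\\e^{-\theta}&0\end{pmatrix}.
\end{gather*}
Put $K^-(u)=K(u|\alpha_-,\beta_-,\theta_-)$ and $K^+(u)=K(-u-\eta|-\alpha_+,-\beta_+,\theta_+)$. With inhomogeneous parameters $\bt=(\theta_1,\dots,\theta_N)$, the double-row monodromy matrix and the transfer matrix are
\begin{align*}
\mathscr U_0(u)&=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)K_0^-(u)R_{10}(u+\theta_1)\cdots R_{N0}(u+\theta_N),\\
t(u)&={\rm tr}_0\{K_0^+(u)\mathscr U_0(u)\}.
\end{align*}
The operators $t(u)$ commute. An \emph{eigenstate} is a non-zero common eigenvector, and its \emph{eigenvalue} is a function $\Lambda(u)$. The $\theta_j$ are only a tool and are always small. We call $\bt$ \emph{separated} if the $2N$ numbers $\pm\theta_j$ are distinct.

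Set $\xi_\pm=\alpha_\pm+\beta_\pm$, $\xi=\xi_-+\xi_+$, $\vartheta=\theta_--\theta_+$ and
\begin{gather*}
(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=\left(\alpha_-,\ \beta_-+\tfrac{i\pi}2,\ \alpha_+,\ \beta_+-\tfrac{i\pi}2\right),\qquad
g(u)=\prod_{i=1}^4\sinh(u-\zeta_i),\\
a(u)=-4\,\frac{\sinh(2u+2\eta)}{\sinh(2u+\eta)}\,g(u)\prod_{j=1}^N\frac{\sinh(u-\theta_j+\eta)\sinh(u+\theta_j+\eta)}{\sinh^2\eta},\\
d(u)=a(-u-\eta),\qquad f(u)=\sinh2u\,\sinh(2u+2\eta),\qquad x(u)=\frac{\sinh u\sinh(u+\eta)}{\sinh^2\eta},\\
c_n=\cosh(\xi+(2n+1-N)\eta)-\cosh\vartheta.
\end{gather*}
By a polynomial $Q(u)$ we mean a polynomial in $x(u)$, so that $Q(u-\eta)=Q(-u)$. A monic one of degree $n$ is $Q(u)=\prod_{j=1}^n(x(u)-x(\lambda_j))$.

We take the following facts from \cite{CYSW}; they are also listed in \cite[Section 2]{Z}. The operator $t(u)$ is a polynomial of degree at most $N+2$, it equals $a(u)$ at $u=0$ and $u=\frac{i\pi}2$, and $t/(fx^N)\to-2\cosh\vartheta$ as $u\to+\infty$. Moreover
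\begin{equation}
t(\theta_j)\,t(-\theta_j)=a(\theta_j)\,a(-\theta_j).\label{fusion}
\end{equation}
As $u\to+\infty$ we have $a/(fx^N)\to-e^{-\xi+(N-1)\eta}$ and $d/(fx^N)\to-e^{\xi-(N-1)\eta}$. Hence $t=a+d+f\hat P$, where $\hat P=2c_0x^N+\cdots$ is an operator polynomial. (For $\cosh\eta=0$ this follows by continuity.)

We call a scalar function $\Lambda=a+d+fP$ a \emph{candidate} if $P-2c_0x^N$ is a polynomial of degree less than $N$. Every eigenvalue is a candidate. With $\phi=f/a$, define
\begin{align}
L_\Lambda Q&=\frac{\Lambda(u)Q(u)-a(u)Q(u-\eta)-d(u)Q(u+\eta)}{f(u)}\nonumber\\
&=P(u)Q(u)+\frac{Q(u)-Q(u-\eta)}{\phi(u)}+\frac{Q(u)-Q(u+\eta)}{\phi(-u-\eta)}.\label{L}
\end{align}
The last two numerators are divisible by $\sinh2u$ and $\sinh(2u+2\eta)$ respectively, and the poles at $\sinh(2u+\eta)=0$ cancel. So $L_\Lambda Q$ is a polynomial, and the asymptotics above give
\begin{equation}
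L_\Lambda x^n=2c_nx^{N+n}+\text{lower terms}.\label{lead}
\end{equation}
At $\bt=0$ the inhomogeneous $T-Q$ relation of \cite{CYSW,Z} reads
\begin{equation}
L_\Lambda Q=2c_Nx^{2N},\qquad Q\text{ monic of degree }N.\label{TQ}
\end{equation}
Evaluating it at the roots $\lambda_j$ gives the Bethe Ansatz equations.

The function $\phi$ has a simple zero at $u=0$, and so has $x$. Write
\begin{equation}
S(u)=1+\phi(u)P(u)=\sum_{i\geq0}s_iu^i,\qquad \hat S(u)=1+\phi(u)\hat P(u)=\sum_{i\geq0}\hat s_iu^i .
\end{equation}
Then $s_0=1$, the coefficients $s_1,\dots,s_N$ are affine coordinates on the space of candidates, and each $s_i$ with $i>N$ is an affine function of them. At $\bt=0$ the operator $\sinh\eta\,\hat s_1$ is $H$ plus a constant. Since $d(\pm\theta_j)=0$, relation (\ref{fusion}) becomes
\begin{equation}
\hat S(\theta_j)\hat S(-\theta_j)=1.\label{unit}
\end{equation}
The even function $\hat S(u)\hat S(-u)-1$ thus vanishes at $0$ and at all $\pm\theta_j$. For $\bt=0$ it is therefore $O(u^{2N+2})$. We call a candidate of the homogeneous chain \emph{admissible} if $S(u)S(-u)=1+O(u^{2N+2})$, that is, if
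\begin{equation}
\Phi_k(s_1,\dots,s_N):=\sum_{i=0}^{2k}(-1)^is_is_{2k-i}=0,\qquad k=1,\dots,N.\label{Phi}
\end{equation}
The algebra $\A=\Cb[s_1,\dots,s_N]/(\Phi_1,\dots,\Phi_N)$ acts on $\Hs$ by $s_i\mapsto\hat s_i$.

Let $\Rg$ be the ring of Laurent polynomials in $e^\eta,e^{\alpha_\pm},e^{\beta_\pm},e^{\theta_\pm}$, with the expression (\ref{standing}) inverted. The coefficients of $\Phi_k$ and the entries of $\hat s_i$ lie in $\Rg$, so the same definition gives an $\Rg$-algebra $\A_\Rg$ acting on $\Hs\otimes\Rg$.

\begin{Lemma}\label{basis}
The $2^N$ monomials $s_I=\prod_{i\in I}s_i$, $I\subset\{1,\dots,N\}$, form a basis of $\A$, and of $\A_\Rg$ over $\Rg$. This remains true if all $s_i$ with $i>N$ are replaced by zero in (\ref{Phi}).
\end{Lemma}
\begin{proof}
Order the monomials $s_{i_1}s_{i_2}\cdots$ first by $\sum i_p$, then by $-\sum i_p^2$, then lexicographically. A term of $\Phi_k$ with an index above $N$ contributes only monomials with $\sum i_p<2k$. So the leading term of $\Phi_k$ is $\pm s_k^2$. These terms are pairwise coprime, and the $\Phi_k$ form a Gr\"obner basis.
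\end{proof}

\begin{Lemma}\label{local}
Let $\bt=0$, let $\Lambda$ be a candidate, and put $E(u)=S(u)Q(u)-Q(-u)$. The condition
\begin{equation}
x^{2N}\ \text{divides}\ L_\Lambda Q\label{div}
\end{equation}
is equivalent to $E=O(u^{2N+1})$. If it holds with $Q(0)\neq0$, then $\Lambda$ is admissible. If $\Lambda$ is admissible, it is equivalent to the vanishing of the $N$ coefficients of $u,u^3,\dots,u^{2N-1}$ in $E$.
\end{Lemma}
\begin{proof}
The last term of (\ref{L}) is $O(u^{2N})$, and the other two add up to $E/\phi$. This gives the first claim. The second follows from
\begin{equation}
S(-u)E(u)+E(-u)=\big(S(u)S(-u)-1\big)Q(u),\label{EE}
\end{equation}
because the bracket is even. For admissible $\Lambda$ the right side is $O(u^{2N+2})$. So if the order of $E$ is at most $2N$, it is odd. This gives the third claim.
\end{proof}

Finally, let $\bt$ be separated. For $J\subset\{1,\dots,N\}$ put $\hat S_J=\prod_{j\in J}\hat S(-\theta_j)$, and define $S_J$ likewise. As in \cite{MN}, we interpolate $\hat P$ at the points $\theta_j$ ($j\in J$) and $-\theta_j$ ($j\notin J$). By (\ref{unit}) this gives
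\begin{equation}
t(u)\hat S_J=h_{J,0}(u)\hat S_J+\sum_{j=1}^Nh_{J,j}(u)\hat S_{J\triangle\{j\}},\label{interp}
\end{equation}
where the $h_{J,j}$ are scalar functions and $\triangle$ is the symmetric difference. The same identity holds for $\Lambda$ and $S_J$ whenever $\Lambda$ is a candidate with $S(\theta_j)S(-\theta_j)=1$ for all $j$.

\section{Gauge transformation and the associated states}

From now on all operators on $\Hs$ are conjugated as $O\mapsto GOG^{-1}$, with $G=\prod_je^{\theta_j\sigma_j^z/2}$. This changes nothing at $\bt=0$. For $0<i<N$, let $e_i$ act on the sites $i,i+1$ by annihilating $\uparrow\uparrow$ and $\downarrow\downarrow$ and by the first matrix below on $(\uparrow\downarrow,\downarrow\uparrow)$. Let $e_0$ act on site $1$ and $e_N$ on site $N$:
\[
e_i=\begin{pmatrix}q&-1\\-1&q^{-1}\end{pmatrix},\qquad
e_0=\begin{pmatrix}e^{\xi_-}&e^{\theta_-}\\e^{-\theta_-}&e^{-\xi_-}\end{pmatrix},\qquad
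e_N=\begin{pmatrix}e^{-\xi_+}&e^{\theta_+}\\e^{-\theta_+}&e^{\xi_+}\end{pmatrix}.
\]
These are the two-boundary Temperley--Lieb generators \cite{dGN}. With $n_\pm(u)=2\sinh(\alpha_\pm-u)\cosh(u-\beta_\pm)$, define
\[
\sR_i(u)=1-\frac{\sinh u}{\sinh(u+\eta)}e_i,\qquad
\sK_0(u)=1+\frac{\sinh2u}{n_-(u)}e_0,\qquad
\sK_N(u)=1+\frac{\sinh2u}{n_+(u)}e_N .
\]
Recall that $R(0)$ is the permutation matrix. The three operators are the gauged and normalized forms of $R(0)R(u)$, of $K^-(u)$, and of
\[
{\rm tr}_0\{K_0^+(u)R_{0N}(0)R_{N0}(2u)\}=-\frac{\sinh(2u+2\eta)}{\sinh\eta}K(u|\alpha_+,-\beta_+,\theta_+).
\]
They satisfy the Yang--Baxter and reflection equations, and $u\to-u$ inverts each of them. The known factorization of $t(\pm\theta_j)$ \cite{CYSW,SV} takes the form $\hat S(-\theta_j)=\sA_j\sB_j$, where
\begin{align}
\sA_j={}&\sR_j(\theta_{j+1}-\theta_j)\cdots\sR_{N-1}(\theta_N-\theta_j)\,\sK_N(-\theta_j)\nonumber\\
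&\times\sR_{N-1}(-\theta_N-\theta_j)\cdots\sR_j(-\theta_{j+1}-\theta_j),\nonumber\\
\sB_j={}&\sR_{j-1}(-\theta_{j-1}-\theta_j)\cdots\sR_1(-\theta_1-\theta_j)\,\sK_0(-\theta_j)\nonumber\\
&\times\sR_1(\theta_1-\theta_j)\cdots\sR_{j-1}(\theta_{j-1}-\theta_j).\label{AB}
\end{align}
For $i<j$ the operators $\sB_i$ and $\sA_j$ act on different sites. Hence
\begin{equation}
\hat S_J=\sA_{j_1}\cdots\sA_{j_p}\,\sB_{j_1}\cdots\sB_{j_p},\qquad J=\{j_1<\dots<j_p\}.\label{SJ}
\end{equation}

The homogeneous chain has four symmetries.
\begin{itemize}
\item[(S1)] One may exchange $\zeta_1$ and $\zeta_2$, change the signs of both, or add $\pm i\pi$ to two of $\zeta_1,\zeta_2,\theta_-$. The same applies to $\zeta_3,\zeta_4,\theta_+$. The fields are unchanged, and $t(u)$ changes at most by a sign. Only the shifts can produce a sign.
\item[(S2)] Flipping all spins sends $(\beta_\pm,\theta_\pm)$ to $(-\beta_\pm,-\theta_\pm)$.
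\item[(S3)] Flipping all spins and reversing the chain sends $(\alpha_\pm,\beta_\pm,\theta_\pm)$ to $(\alpha_\mp,\beta_\mp,-\theta_\mp)$.
\item[(S4)] Transposition sends $\theta_\pm$ to $-\theta_\pm$.
\end{itemize}
Only (S3) is not immediate from the definition of $t(u)$. It sends $e_i$ to the operator $e_{N-i}$ of the new chain. Give the new chain the inhomogeneous parameters $-\theta_N,\dots,-\theta_1$. Then (\ref{AB}) shows that the two transfer matrices correspond at each $u=-\theta_j$, and interpolation gives the claim.

Let $X(y)=(y,1)^T$ and $\overline X(y)=(1,-y)$, and put
\begin{gather}
z=-e^{\theta_--\xi_-},\qquad\tilde z=e^{\theta_-+\xi_-},\qquad w=e^{\theta_+-\xi_+-\eta},\nonumber\\
\Om=\bigotimes_{n=1}^NX(zq^{n-1}),\qquad\langle y|=\bigotimes_{n=1}^N\overline X(yq^{N+1-n}).
\end{gather}
The states $\Om$ and $\langle w|$ are the right and left reference states of \cite{Z}. One checks that $e_i\Om=0$ for $i<N$ and $\langle w|e_i=0$ for $i>0$.

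For $J\subset\{1,\dots,N\}$, let $b_J$ be the product state with $\uparrow$ at the sites $n\in J$ and $X(zq^{n-1-2|J\cap[1,n)|})$ at the other sites. These states form a basis, since they are unitriangular with respect to the spin basis, and $b_\emptyset=\Om$. For $0<i<N$, the operator $e_i$ annihilates $X(y)\otimes X(qy)$. It acts on the pair $\uparrow\otimes X(y/q)$, $X(y)\otimes\uparrow$ by the same matrix as on $\uparrow\downarrow,\downarrow\uparrow$. For $N\notin J$, the operator $e_N$ preserves the span of $b_J$ and $b_{J\cup\{N\}}$, and
\begin{equation}
\begin{gathered}
e_Nb_J\in\kappa_{|J|}\,b_{J\cup\{N\}}+\Cb\,b_J,\\
\kappa_n=(e^{-\theta_+}y_n+e^{\xi_+})(qw-y_n),\qquad y_n=zq^{N-1-2n}.
\end{gathered}\label{kappa}
\end{equation}
For $\epsilon\in\{\pm1\}^4$ with $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$, put
\begin{equation}
\gamma_n^\epsilon=\exp\Big(\sum_i\epsilon_i\zeta_i+(2n+1-N)\eta\Big)-\exp(\epsilon_1\epsilon_2\vartheta).
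\end{equation}
The two factors of $\kappa_n$ are non-zero multiples of $\gamma_n^{++++}$ and $\gamma_n^{++--}$.

Let $\F_M=\F_M(z)$ be the span of the $b_J$ with $|J|\leq M$. These are the chiral subspaces of \cite{ZKP}, written in a different basis.

\begin{Lemma}\label{flag}
If $\kappa_M=0$, then $\F_M$ is invariant under $t(u)$. For the standard bilinear form, $\F_M(z)^\perp=\F_{N-1-M}(-1/z)$.
\end{Lemma}
\begin{proof}
Let a prime refer to a chain of $N-1$ sites. By definition,
$\F_M(z)=X(z)\otimes\F'_M(qz)\,+\uparrow\otimes\,\F'_{M-1}(z/q)$.
We claim that $\F_{M-1}(z/q^2)\subset\F_M(z)$. If this holds for $N-1$ sites, then
\[
\F_M(z)=X(z)\otimes\F'_M(qz)+\Cb^2\otimes\F'_{M-1}(z/q),
\]
and the last summand contains $\F_{M-1}(z/q^2)$. So the claim and the displayed formula hold by induction. The formula gives the annihilator, again by induction, and it shows that $e_0$ preserves $\F_M$. So do $e_1,\dots,e_{N-1}$, and so does $e_N$ if $\kappa_M=0$. Now use (\ref{AB}), (\ref{interp}) and continuity in $\bt$.
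\end{proof}

The next statement replaces the SoV basis at the homogeneous point. Its proof is given in Appendix A.

\begin{Proposition}\label{cyc}
Let $\bt=0$. If $\kappa_0\cdots\kappa_{N-1}\neq0$, the $2^N$ states $\hat s_I\Om$ form a basis of $\Hs$.
\end{Proposition}

Put $w_n=wq^{N-2n}$ and $\chi(y)=e^{-\theta_-}(y-z)(\tilde z-y)$. The composition of (S3) and (S4) turns $\langle w|$ into the right reference state of the new chain, whose $\kappa_n$ equals $\chi(w_n)$. Therefore the left states $\langle w|\hat s_I$ form a basis provided that
\begin{equation}
\chi(w_0)\cdots\chi(w_{N-1})\neq0.\label{chi}
\end{equation}

\section{Bethe states}

All the results of this section concern the homogeneous chain. We write $\A_\Lambda$ for the local factor of $\A$ at an admissible $\Lambda$. Its dimension is the multiplicity of $\Lambda$ as a solution of (\ref{Phi}).

\begin{Theorem}\label{T1}
For all parameters, the eigenvalues of $t(u)$ are exactly the admissible candidates, and the generalized eigenspace of $\Lambda$ has dimension $\dim\A_\Lambda$. Any candidate that satisfies (\ref{TQ}) with $Q(0)\neq0$ is an eigenvalue. If $c_0\cdots c_{N-1}\neq0$, then every eigenvalue satisfies (\ref{TQ}) for exactly one $Q$.
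\end{Theorem}
\begin{proof}
If $\kappa_0\cdots\kappa_{N-1}\neq0$, then $\Hs\simeq\A$ as $\A$-modules, by Lemma \ref{basis} and Proposition \ref{cyc}. So each linear form in $s_1,\dots,s_N$ has the same characteristic polynomial on $\Hs$ and on $\A$. By Lemma \ref{basis} both polynomials are continuous in the parameters, so they always agree. Choosing a form that separates the admissible candidates proves the first claim. The second follows from Lemma \ref{local}.

For an eigenvalue, (\ref{div}) consists of $N$ linear conditions, so it has a non-zero solution of degree $n\leq N$. If $n<N$, then $L_\Lambda Q=0$ and $c_n=0$ by (\ref{lead}). When this is excluded, the solution has degree $N$ and is unique up to a factor. Then (\ref{lead}) gives (\ref{TQ}).
\end{proof}

Define the generators and the Bethe states by
\begin{align}
\mathscr C(u|y)&=\frac{\overline X(ye^{-u})\,\mathscr U(u)\,X(ye^u)}{\sinh2u},\nonumber\\
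|\lambda_1,\dots,\lambda_n\rangle&=\mathscr C(\lambda_1|w)\,\mathscr C(\lambda_2|wq^{-2})\cdots\mathscr C(\lambda_n|wq^{2-2n})\Om.\label{Bethe}
\end{align}
The numerator of $\mathscr C$ is $i\pi$-periodic, and $\mathscr U(0)\propto1$, $\mathscr U(\frac{i\pi}2)\propto\sigma_0^z$. Hence $\mathscr C$ is entire in $u$. For $n=N$, (\ref{Bethe}) is the Bethe state of \cite{Z} with the scalar prefactors of the generators removed. Put
\begin{equation}
\Nn_n=(-1)^{nN}\prod_{j=0}^{n-1}\chi(w_j)\prod_{j=0}^{N-1}q^j(z-w_{n+j}).
\end{equation}

\begin{Theorem}\label{T2}
Assume (\ref{chi}). Then each eigenvalue $\Lambda$ has a one-dimensional eigenspace, spanned by a state $|\Lambda\rangle$ with $\langle w|\Lambda\rangle=1$. Moreover:
\begin{itemize}
\item[(a)] For $Q=\prod_{j=1}^n(x-x(\lambda_j))$ one has $|\lambda_1,\dots,\lambda_n\rangle=\Nn_n\Psi(Q)$, where the normalized Bethe state $\Psi(Q)$ is holomorphic in the parameters throughout the domain (\ref{chi}). If $\Lambda$ is an eigenvalue and (\ref{div}) holds, in particular if (\ref{TQ}) holds, then
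\begin{equation}
\Psi(Q)=Q(0)^N\,|\Lambda\rangle.\label{main}
\end{equation}
\item[(b)] Every eigenstate is a multiple of a normalized Bethe state with $n<2N$ and $Q(0)\neq0$.
\item[(c)] Fix any $\eta,\alpha_+,\beta_\pm,\theta_+$. For $(e^{\alpha_-},e^{\theta_-})$ outside a proper algebraic subset, exactly $2^N$ pairs of a candidate $\Lambda$ and a polynomial $Q$ with $Q(0)\neq0$ satisfy (\ref{TQ}). Their states $|\lambda_1,\dots,\lambda_N\rangle$ form a basis of $\Hs$.
\end{itemize}
\end{Theorem}

The proof is given in Appendix B. Part (c) cannot hold for all fields: by (a), on the hypersurfaces $z=w_j$ with $N\leq j<2N$, every state $|\lambda_1,\dots,\lambda_N\rangle$ is zero. Dividing by $\Nn_n$ cures this, and (b) covers the eigenvalues for which the solution of (\ref{TQ}) has $Q(0)=0$. The remaining question is for which fields one state per eigenvalue can suffice at all. Let $s^\Lambda$ denote the coordinates of $\Lambda$, and define a determinant of commuting operators,
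\begin{equation}
\Pi_\Lambda=\det_{1\leq i,j\leq N}\left[\frac{\partial\Phi_i}{\partial s_j}\Big(\frac{\hat s+s^\Lambda}2\Big)\right].
\end{equation}

\begin{Theorem}\label{T3}
All eigenspaces of the transfer matrix are one-dimensional if and only if the fields are not exceptional in the sense of (\ref{exc}). In that case $\Hs\simeq\A$ as $\A$-modules. Also, for each eigenvalue $\Lambda$ the operator $\Pi_\Lambda$ then has rank one, and its image is the eigenspace of $\Lambda$.
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that the fields are not exceptional.
\begin{itemize}
\item[(a)] If $q$ is not a root of unity, then (\ref{chi}) can be achieved by the symmetries (S1)--(S3). The normalized Bethe states of the transformed chain thus give all eigenstates.
\item[(b)] If $\cosh\eta$ and $\vec h_\pm$ are real, then $t(u)$ has exactly $2^N$ distinct eigenvalues.
\end{itemize}
\end{Corollary}

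Both statements are proven in Appendix D.

We turn to the constraint $c_M=0$ of \cite{Nep,CLSW}. The two conventional $T-Q$ relations are
\begin{align}
\Lambda(u)Q(u)&=a(u)Q(u-\eta)+d(u)Q(u+\eta),\label{TQ1}\\
\Lambda(u)\tilde Q(u)&=\tilde a(u)\tilde Q(u-\eta)+\tilde d(u)\tilde Q(u+\eta),\label{TQ2}
\end{align}
where $\tilde a,\tilde d$ arise from $a,d$ by $\zeta_i\to-\zeta_i$. This substitution preserves $t(u)$, replaces $g(u)$ by $g(-u)$ and replaces $c_n$ by $c_{N-1-n}$. We may therefore assume $M\geq0$. The constraint says that $\gamma_M^{++++}$ vanishes for the chain or for its transpose, so it suffices to treat the first case.

\begin{Theorem}\label{T4}
Let $\gamma_M^{++++}=0$ for an integer $M\geq0$.
\begin{itemize}
\item[(a)] If $M\geq N$, every eigenvalue satisfies (\ref{TQ1}) with some $Q\neq0$ of degree at most $M$.
\item[(b)] If $M<N$, every eigenvalue on $\F_M$ satisfies (\ref{TQ1}) with some $Q\neq0$ of degree at most $M$. Every eigenvalue on $\Hs/\F_M$ satisfies (\ref{TQ2}) with some $\tilde Q\neq0$ of degree at most $N-1-M$.
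\item[(c)] If $M<N$ and the parameters are generic subject to the constraint, these degrees are exact. The two relations then have exactly $\sum_{j\leq M}\binom Nj$ and $\sum_{j>M}\binom Nj$ monic solutions of these degrees with admissible $\Lambda$, and the resulting $2^N$ eigenvalues are distinct.
\end{itemize}
\end{Theorem}

Parts (a) and (b) need no genericity. The proof is given in Appendix C.

\section{Conclusions}

The Bethe states of \cite{Z} are complete in the homogeneous chain for generic fields. For general fields, the only obstruction to labelling the eigenstates by their eigenvalues is (\ref{exc}), and this holds at roots of unity too.

The coinciding levels found in \cite{WCCZ} can now be sorted. Their fully degenerate points of type (ii) correspond to $|k|=|l|=1$. At their points of type (i) one has $\zeta_1+\zeta_2\equiv\zeta_3+\zeta_4\equiv-\eta$ modulo $i\pi$. There the fields are generically not exceptional, so coinciding eigenvalues share a single eigenstate and $t(u)$ is not diagonalizable.

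Some limits of the results should be noted. They concern the whole commuting family, and $H$ alone may have further accidental degeneracies. We count polynomials $Q$ and do not claim that their roots are distinct. The isotropic chain and the diagonal or triangular $K$-matrices are limits of the parametrization (\ref{H}), and they are not covered by Theorem \ref{T3}.

\section*{Appendix A: Proof of Proposition \ref{cyc}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

We use the Weyl group action familiar from the boundary $q$KZ equations \cite{SV}. On $\Hs$-valued meromorphic functions of $\bt$, put
\begin{align*}
(\pi_i\psi)(\bt)&=\sR_i(\theta_{i+1}-\theta_i)\,\psi(\dots,\theta_{i+1},\theta_i,\dots),\qquad 0<i<N,\\
(\pi_N\psi)(\bt)&=\sK_N(-\theta_N)\,\psi(\theta_1,\dots,\theta_{N-1},-\theta_N).
\end{align*}
By the Yang--Baxter, reflection and inversion relations, this is an action of the group of signed permutations. The sign change $r_j=\pi_j\cdots\pi_N\cdots\pi_j$ acts by $(r_j\psi)(\bt)=\sA_j\psi(r_j\bt)$, where $r_j\bt$ has $\theta_j$ replaced by $-\theta_j$. Write $r_J=\prod_{j\in J}r_j$.

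The operator $\sA_j$ does not depend on $\theta_i$ for $i<j$, and $\sB_j\Om=\Om$. So (\ref{SJ}) gives
\begin{equation}
\psi_J:=\hat S_J\Om=r_J\Om .\label{psi}
\end{equation}
Since $\pi_i\Om=\Om$ for $i<N$, such a $\pi_i$ acts on the label $J$ by exchanging $i$ and $i+1$. Also $\pi_N\psi_J=\psi_{J\triangle\{N\}}$. Thus for $J=\{j_1<\dots<j_p\}$,
\[
\psi_J=(\pi_{j_p}\cdots\pi_N)\cdots(\pi_{j_1}\cdots\pi_N)\Om.
\]
Put $\bt'=r_J\bt$ and $\|J\|=\sum_{j\in J}(N+1-j)$. The last formula obtains $\psi_J$ from $\Om$ by applying $\|J\|$ matrices, namely one of each of
\begin{equation}
\sK_N(-\theta_j),\qquad\sR(\theta'_l+\theta'_j),\qquad j\in J,\quad j<l\leq N.\label{word}
\end{equation}
Each of them raises the weight $\|I\|$ of a basis state $b_I$ by at most one, and only $\sK_N$ can raise $|I|$. Using (\ref{kappa}) we get
\begin{equation}
\psi_J=\kappa_0\cdots\kappa_{|J|-1}\prod_{j\in J}\Bigg\{\frac{-\sinh2\theta_j}{n_+(-\theta_j)}
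\prod_{l>j}\frac{\sinh(\theta'_l+\theta'_j)}{\sinh(\theta'_l+\theta'_j+\eta)}\Bigg\}\,b_J+\cdots,\label{tri}
\end{equation}
where the omitted terms involve only $b_I$ with $\|I\|<\|J\|$ and $|I|\leq|J|$.

Now let $\theta_j=j\delta$. If no $\kappa_n$ vanishes, (\ref{tri}) shows that the determinant of the $2^N$ states $\psi_J$ vanishes at $\delta=0$ to order exactly $\nu=\sum_J\|J\|$.

Let $\mathcal O$ be the ring of convergent power series in $\delta$. Let $\mathcal M$ be the commutative $\mathcal O$-algebra generated by the operators $\tau_k=\delta^k\hat s_k$, $1\leq k\leq N$. It lies in ${\rm End}(\Hs)\otimes\mathcal O$, so it is a finitely generated $\mathcal O$-module. The difference $\hat S(u)-\sum_{k\leq N}\hat s_ku^k$ is $u^{N+1}$ times a combination of $1,\hat s_1,\dots,\hat s_N$ with holomorphic scalar coefficients. Hence
\[
\hat S(\pm j\delta)\in\tau(\pm j)+\delta\mathcal M,\qquad\tau(y)=1+\sum_{k=1}^N\tau_ky^k .
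\]
By (\ref{unit}), the polynomial $\tau(y)\tau(-y)-1$ vanishes modulo $\delta\mathcal M$ at $y=0,\pm1,\dots,\pm N$. Its degree is at most $2N$, so all its coefficients lie in $\delta\mathcal M$. By the last assertion of Lemma \ref{basis}, the square-free monomials $\tau_I$ span $\mathcal M/\delta\mathcal M$. By Nakayama's lemma they span $\mathcal M$. Therefore
\[
\psi_J=\sum_IC_{JI}(\delta)\,\delta^{\sum_{i\in I}i}\,\hat s_I\Om,\qquad C_{JI}\in\mathcal O.
\]
Since $\sum_I\sum_{i\in I}i=\nu$, we get $\det(\psi_J)=\delta^\nu\det C\,\det(\hat s_I\Om)$. Comparing orders shows that the last determinant is non-zero at $\delta=0$. \qed

\section*{Appendix B: Proof of Theorem \ref{T2}}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

\subsection*{B.1 The proof of (a) and (b)}

Under (\ref{chi}) the left states $\langle w|\hat s_I$ form a basis. An eigenstate $|v\rangle$ has coordinates $s_I^\Lambda\langle w|v\rangle$ with respect to it. This proves the first assertion.

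Next we rederive the scalar products of \cite{Z}, for any number of roots. Direct multiplication gives
\begin{align*}
\overline X_0(ye^{-u})\overline X_j(qy)R_{0j}(u)&=\frac{\sinh(u+\eta)}{\sinh\eta}\,\overline X_0(qye^{-u})\overline X_j(y),\\
\overline X_j(y)R_{j0}(u)X_0(ye^u)&=\frac{\sinh u}{\sinh\eta}\,X_0(qye^u)\overline X_j(y/q),\\
\overline X(ye^{-u})K^-(u)X(ye^u)&=\chi(y)\sinh2u .
\end{align*}
Apply the first two identities at the sites $j=N,\dots,1$, with $u$ replaced by $u\mp\theta_j$ and $y$ multiplied by $e^{-\theta_j}$. In the gauge of Section 3 the result is
\[
\langle y|\mathscr C(u|y)=\chi(q^Ny)\prod_{j=1}^N\big(x(u)-x(-\theta_j)\big)\,\langle yq^{-2}|.
\]
Hence $\langle w|\lambda_1,\dots,\lambda_n\rangle=\Nn_n\prod_jQ(-\theta_j)$.

The Yang--Baxter and reflection equations give $\sB_j\mathscr U(u;\bt)=\mathscr U(u;r_j\bt)\sB_j$. So $\sB_j$ maps the Bethe state at $\bt$ to the one at $r_j\bt$. Since $\langle w|\sA_j=\langle w|$, formula (\ref{SJ}) yields
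\begin{equation}
\langle w|\hat S_J|\lambda_1,\dots,\lambda_n\rangle=\Nn_n\prod_{j\in J}Q(\theta_j)\prod_{j\notin J}Q(-\theta_j).\label{sp}
\end{equation}

Let $\theta_j=j\delta$ with $\delta\neq0$ small. The states $\langle w|\hat s_I$ still form a basis. By (\ref{interp}), the span of the $\langle w|\hat S_J$ is invariant under $t(u)$, so these states form a basis too. For any polynomial $Q$, define $\Psi_\delta(Q)$ by
\[
\langle w|\hat S_J\,\Psi_\delta(Q)=\prod_{j\in J}Q(\theta_j)\prod_{j\notin J}Q(-\theta_j)\qquad\text{for all }J.
\]
It is a homogeneous polynomial in the coefficients of $Q$, and it is holomorphic in the parameters and in $\delta\neq0$. By (\ref{sp}), its Laurent series in $\delta$ has no negative powers when $\deg Q=n$ and $\Nn_n\neq0$. By continuity this holds for all $Q$ and throughout (\ref{chi}). Thus $\Psi(Q)=\Psi_0(Q)$ is defined, and $|\lambda_1,\dots,\lambda_n\rangle=\Nn_n\Psi(Q)$.

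Now let $\Lambda$ be an eigenvalue and let $Q$ satisfy (\ref{div}). Joint eigenvalues of commuting matrices vary continuously, so there are eigenvalues $\Lambda_\delta\to\Lambda$ along a sequence $\delta\to0$. The coordinates above show that $|\Lambda_\delta\rangle\to|\Lambda\rangle$.

We seek $Q_\delta\to Q$ such that the function $E$ built from $\Lambda_\delta$ and $Q_\delta$ vanishes at all $\pm\theta_j$. By (\ref{EE}), $E(-\theta_j)=-S(-\theta_j)E(\theta_j)$, and $S(-\theta_j)$ is close to $1$. So it suffices that $(E(u)-E(-u))/2u$, as a function of $u^2$, vanish at $\theta_1^2,\dots,\theta_N^2$. This means that its $N$ successive divided differences vanish. As $\delta\to0$, these linear conditions tend to the $N$ conditions of Lemma \ref{local}. On $x,x^3,\dots,x^{2N-1}$ the limiting conditions have an invertible triangular matrix. So $Q_\delta$ is obtained by adding to $Q$ a combination of these monomials that tends to zero.

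By definition, $\Psi_\delta(Q_\delta)=\prod_jQ_\delta(-\theta_j)\,|\Lambda_\delta\rangle$. Letting $\delta\to0$ proves (\ref{main}).

For (b), take the polynomial of degree less than $2N$ with $Q(u)=1+S(-u)+O(u^{2N})$. It has $Q(0)=2$ and $E=O(u^{2N})$. So it satisfies (\ref{div}) by Lemma \ref{local}, and (a) applies to its monic multiple.

\subsection*{B.2 The proof of (c)}

Call the parameters good if there are $2^N$ distinct admissible candidates, and for none of them does (\ref{div}) have a non-zero solution with $\deg Q\leq N$ and $Q(0)=0$. Since $\A_\Rg$ is finite and free over $\Rg$, this is a Zariski open condition. The inequality $c_0\cdots c_{N-1}\Nn_N\neq0$ excludes only finitely many $e^{\theta_-}$. By Theorem \ref{T1} and part (a), it suffices to find one good pair $(\alpha_-,\theta_-)$.

Fix a small $\mu\neq0$, and put $\alpha_-=\delta/\mu$ and $u=\delta y$. As $\delta\to0$, we have $\phi(\delta y)\to Cy/(1-\mu y)$ with a constant $C\neq0$. Write
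\[
P=C^{-1}\sum_{k=0}^Np_k\,(x\sinh\eta/\delta)^k,
\]
and choose $\theta_-$, hence $c_0$, so that $p_N=1$. Then $S(\delta y)$ is holomorphic near $\delta=y=0$. At $\delta=0$ it equals $p(y)/(1-\mu y)$, where $p(y)=1-\mu y+\sum_kp_ky^{k+1}$ is an arbitrary monic polynomial of degree $N+1$ with $p(0)=1$. Admissibility becomes
\begin{equation}
p(y)p(-y)=1-\mu^2y^2+(-1)^{N+1}y^{2N+2}.\label{pp}
\end{equation}
(For $\mu=0$ these are the quantum cohomology relations of the Lagrangian Grassmannian \cite{KT}.)

For small $\mu$ the right side has $N+1$ distinct pairs of opposite roots. Choosing one root from each pair gives $p(0)=\pm1$, and exactly $2^N$ choices give $p(0)=1$. These solutions are simple. Indeed, a tangent vector $\dot p$ has degree at most $N$ and satisfies $\dot p(y)p(-y)+p(y)\dot p(-y)=0$. So $p$ divides $\dot p$, and $\dot p=0$. The solutions are holomorphic in $\mu^2$ near zero. We may therefore fix $\mu$ so that $p'(0)\neq\mu$ for all of them.

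In the same limit $Q$ becomes a polynomial in $y$, with coefficient $Q_N$ at $y^N$. Condition (\ref{div}) becomes
\[
p(y)Q(y)-(1-\mu y)Q(-y)=Q_Ny^{2N+1}.
\]
Eliminating $Q(-y)$ and using (\ref{pp}), we find
\[
(-1)^{N+1}y\,Q(y)=Q_N\big(p(-y)-1+\mu y\big).
\]
So a non-zero solution has $Q_N\neq0$ and $Q(0)=\pm Q_N(\mu-p'(0))\neq0$. Simple solutions persist for small $\delta\neq0$, and so does the injectivity of a linear system. This gives good parameters. \qed

\section*{Appendix C: Constrained boundary fields}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

\subsection*{C.1 The spectrum on $\F_M$}

\begin{Lemma}\label{det}
Let $0\leq M<N$ and $\gamma_M^{++++}=0$. For every $J$ with $|J|=M+1$,
\[
D_J:=\det_{j\in J,\ 0\leq k\leq M}\Big[x(\theta_j)^k-x(-\theta_j)^k\hat S(-\theta_j)\Big]\Om=0.
\]
\end{Lemma}
\begin{proof}
By continuity we may take the parameters generic subject to the constraint. Let $\Delta_J$ be the Vandermonde determinant of the $x(\theta_j)$, $j\in J$. By (\ref{psi}),
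\begin{equation}
D_J=\sum_{I\subset J}(-1)^{|I|}\Delta_J(r_I\bt)\,\psi_I=\prod_{j\in J}(1-r_j)\,\big(\Delta_J\Om\big).\label{DJ}
\end{equation}
The $\pi_i$ with $i<N$ permute the $D_J$ up to sign, so we may take $J=\{N-M,\dots,N\}$. Then only the last $M+1$ sites are acted on. Dropping the others replaces $z$ by $zq^{N-M-1}$ and leaves the $y_n$ unchanged. So we may assume $N=M+1$. Write $D=D_J$ and $Z_j=e^{2\theta_j}$.

With $\bt'=r_I\bt$, the function $\Delta_J(\bt')$ contains each factor $\sinh(\theta'_l+\theta'_j+\eta)$, $j<l$. These factors cancel the poles of the $\sR$-matrices (\ref{word}) in $\psi_I$. Hence $D\prod_jn_+(-\theta_j)$ is a Laurent polynomial in the $Z_j$. The matrices (\ref{word}) stay bounded as $Z_j\to0,\infty$. So the exponents of each $Z_j$ in this polynomial lie in $[-N,N]$.

By (\ref{DJ}), $\pi_iD=-D$ for all $i$. We have $\sR_i(u)=1$ when $\sinh u=0$, and $\sK_N(u)=1$ when $\sinh2u=0$. So $D$ vanishes for $Z_i=Z_{i+1}$ and for $Z_N=\pm1$. Applying signed permutations shows that it vanishes on all the hypersurfaces $Z_i=Z_j^{\pm1}$ and $Z_j=\pm1$. The bound on the exponents now forces
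\[
D=\prod_j\frac{\sinh2\theta_j}{n_+(-\theta_j)}\prod_{i<j}(\cosh2\theta_i-\cosh2\theta_j)\;\omega
\]
with a constant vector $\omega$.

The relations $\pi_iD=-D$ give $e_i\omega=0$ for $0<i<N$. They also give $\sK_N(u)\omega=\big(n_+(-u)/n_+(u)\big)\omega$, so $\omega$ lies in the image of $e_N$. Its last tensor factor is therefore $X(qw)$, and the equations $e_i\omega=0$ determine the others in turn:
\[
\omega=C\bigotimes_{j=1}^NX(wq^{j+1-N}).
\]
On the other hand, $D\in\F_{N-1}$ by Lemma \ref{flag}, so $\omega$ is orthogonal to $\bigotimes_jX(-q^{j-1}/z)$. This reads $C\prod_{n=0}^{N-1}(1-qw/y_n)=0$. The product is generically non-zero, so $C=0$.
\end{proof}

\begin{Proposition}\label{spec}
Let $\bt$ be separated, $0\leq M<N$, $\gamma_M^{++++}=0$ and $\kappa_0\cdots\kappa_{M-1}\neq0$. An eigenvalue $\Lambda$ of $t(u)$ occurs on $\F_M$ if and only if it satisfies (\ref{TQ1}) with some $Q\neq0$ of degree at most $M$.
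\end{Proposition}
\begin{proof}
For such $Q$ the degree of $L_\Lambda Q$ is less than $2N$. So (\ref{TQ1}) holds if and only if it holds at the $2N$ points $\pm\theta_j$. By (\ref{unit}), this means $Q(\theta_j)=S(-\theta_j)Q(-\theta_j)$ for all $j$. A non-zero solution exists if and only if all the maximal minors of this linear system vanish:
\begin{equation}
\sum_{I\subset J}(-1)^{|I|}\Delta_J(r_I\bt)\,S_I=0,\qquad|J|=M+1.\label{minor}
\end{equation}

By (\ref{tri}), the $\psi_I$ with $|I|\leq M$ form a basis of $\F_M$. If $\Lambda$ occurs on $\F_M$, there is a linear form $\varphi\neq0$ on $\F_M$ with $\varphi\circ t=\Lambda\varphi$. Then $\varphi(\psi_I)=S_I\varphi(\psi_\emptyset)$, so $\varphi(\psi_\emptyset)\neq0$. Lemma \ref{det} now gives (\ref{minor}).

Conversely, assume (\ref{minor}), and define $\varphi$ by $\varphi(\psi_I)=S_I$ for $|I|\leq M$. Since $\Delta_J(r_J\bt)\neq0$, Lemma \ref{det} and (\ref{minor}) extend this formula to $|I|=M+1$. Then (\ref{interp}) gives $\varphi\circ t=\Lambda\varphi$.
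\end{proof}

\subsection*{C.2 The proof of Theorem \ref{T4}}

(a) By Lemma \ref{local}, the solutions of (\ref{div}) of degree at most $M$ form a space of dimension at least $M+1-N$. Since $c_M=0$, the map $Q\mapsto x^{-2N}L_\Lambda Q$ sends it into the polynomials of degree less than $M-N$. So the map has a non-zero kernel.

(b) Approximate the given chain by constrained chains to which Proposition \ref{spec} applies. The subspace $\F_M$ varies continuously, so each eigenvalue on it is a limit of eigenvalues of the approximating chains on $\F_M$. Normalize their polynomials $Q$ to have coefficient vectors of length one, and pass to a convergent subsequence. This proves the first claim.

By Lemma \ref{flag}, the dual of $\Hs/\F_M$ is $\F_{N-1-M}(-1/z)$. This is the subspace $\F_{N-1-M}$ of the transposed chain, written with the parameters $-\zeta_i,-\theta_\pm$. That chain satisfies $\gamma_{N-1-M}^{++++}=0$, so the first claim applies to it.

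(c) The constraint defines an irreducible hypersurface. At its generic points $c_n\neq0$ for $0\leq n<N$, $n\neq M$. So by (\ref{lead}) the degrees are exact and the monic solution for a given $\Lambda$ is unique. Two properties remain: there are $2^N$ distinct eigenvalues, and none of them satisfies both relations. Both are Zariski open conditions, so one example of each suffices.

For the first, take $\beta_\pm=0$ and $\eta,\alpha_\pm,\theta_\pm$ imaginary, with $\vartheta\notin\eta\Zb+i\pi\Zb$. The fields are real and not exceptional, so Corollary \ref{cor}(b) applies. Its proof does not use Theorem \ref{T4}.

For the second, take $\vartheta=0$, with $\eta,\zeta_1,\zeta_2,\zeta_3,i\pi$ linearly independent over $\mathbb Q$. Suppose that (\ref{TQ1}) and (\ref{TQ2}) both hold. Since $d$ and $\tilde d$ are $O(u^{2N+1})$, so is
\[
W(u)=g(u)Q(-u)\tilde Q(u)-g(-u)Q(u)\tilde Q(-u).
\]
This is an odd function and a Laurent polynomial in $e^{2u}$ with exponents in $[-N-1,N+1]$. Its extreme coefficients are proportional to $\sinh\vartheta=0$. Hence $W=0$, and $\rho=\tilde Q/Q$ satisfies $g(u)\rho(u)=g(-u)\rho(u-\eta)$. Sum the orders of vanishing of both sides over $u\in\zeta_1+\eta\Zb$. The contributions of $\rho$ cancel, while $g(u)$ contributes $1$ and $g(-u)$ contributes $0$. This is a contradiction. \qed

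\section*{Appendix D: Exceptional boundary fields}
\setcounter{equation}{0}\renewcommand{\theequation}{D.\arabic{equation}}

We use two results from commutative algebra.
\begin{itemize}
\item \emph{Wiebe's lemma} \cite[Section 2.3]{BH}. Let $y_1,\dots,y_N$ be a regular system of parameters of a regular local ring, and let $\Phi_i=\sum_ja_{ij}y_j$, $1\leq i\leq N$, be a regular sequence. Then the socle of the quotient by the $\Phi_i$ is one-dimensional and is spanned by $\det(a_{ij})$.
\item \emph{Grothendieck's theorem} \cite[Exp.~XI, Th\'eor\`eme 3.13]{SGA}. For a Noetherian local complete intersection of dimension at least four, every invertible sheaf on the punctured spectrum is trivial.
\end{itemize}

\subsection*{D.1 Two lemmas}

\begin{Lemma}\label{gor}
Let $\Lambda$ be an eigenvalue of the homogeneous chain, with generalized eigenspace $\Hs_\Lambda$. The following are equivalent: the right eigenspace is one-dimensional; the left eigenspace is one-dimensional; $\Hs_\Lambda\simeq\A_\Lambda$; $\Pi_\Lambda\neq0$. When they hold, the image of $\Pi_\Lambda$ is the right eigenspace.
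\end{Lemma}
\begin{proof}
Since $\Phi_i$ is quadratic, $\Phi_i(s)=\sum_j\partial_j\Phi_i\big(\frac{s+s^\Lambda}2\big)(s_j-s_j^\Lambda)$. By Cramer's rule and Wiebe's lemma, the determinant defining $\Pi_\Lambda$ vanishes in the other local factors of $\A$ and spans the socle of $\A_\Lambda$.

Suppose $\Pi_\Lambda v\neq0$ for some $v\in\Hs_\Lambda$. The annihilator of $v$ in $\A_\Lambda$ misses the socle, so it is zero. By Theorem \ref{T1} the dimensions agree, and $\Hs_\Lambda\simeq\A_\Lambda$. This isomorphism implies all the other assertions.

If the left eigenspace is one-dimensional, then $\Hs_\Lambda$ is cyclic by Nakayama's lemma. It is then isomorphic to $\A_\Lambda$, so $\Pi_\Lambda\neq0$. For the right eigenspace, apply this argument to the dual module.
\end{proof}

Write $A=\zeta_1+\zeta_3=\alpha_-+\alpha_+$ and $B=\zeta_2+\zeta_4=\beta_-+\beta_+$.

\begin{Lemma}\label{four}
Suppose that $\kappa_0\cdots\kappa_{N-1}\neq0$ cannot be achieved by (S1)--(S3). Then after (S1) we have, modulo $2\pi i$,
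\begin{equation}
\begin{aligned}
A+B-\vartheta&\equiv\nu_1\eta,&\qquad-A-B-\vartheta&\equiv\nu_2\eta,\\
A-B+\vartheta&\equiv\nu_3\eta,&-A+B+\vartheta&\equiv\nu_4\eta,
\end{aligned}\label{cong}
\end{equation}
with $\nu_i\in\{N-1,N-3,\dots,1-N\}$. If $\sum\nu_i=0$, then (\ref{cong}) implies that the fields are exceptional. If $\sum\nu_i\neq0$, it implies that $q$ is a root of unity, and it defines a set of codimension at least four.
\end{Lemma}
\begin{proof}
Call $\epsilon$ resonant if $\gamma_n^\epsilon=0$ for some $0\leq n<N$. The product of the $\kappa_n$ vanishes exactly when some $\epsilon$ with $(\epsilon_1,\epsilon_2)=(+,+)$ is resonant. The symmetries permute the $\gamma_n^\epsilon$. The sign changes in (S1) negate $(\epsilon_1,\epsilon_2)$ or $(\epsilon_3,\epsilon_4)$, (S2) negates $(\epsilon_2,\epsilon_4)$, and (S3) exchanges the two pairs. So each value of $(\epsilon_1,\epsilon_2)$, and each value of $(\epsilon_3,\epsilon_4)$, occurs in a resonant vector.

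The four vectors with a given $\epsilon_1\epsilon_2$ form a $2\times2$ array, indexed by these two pairs. A subset that meets each row and each column contains a diagonal, which is a pair $\pm\epsilon$. After negating and exchanging $\zeta_3,\zeta_4$ if necessary, the two resonant pairs are $\pm(+,+,+,+)$ and $\pm(+,-,+,-)$. This is (\ref{cong}).

Adding the congruences gives $q^{\sum\nu_i}=1$. If $\sum\nu_i\neq0$, only finitely many values of $(q,e^A,e^B,e^\vartheta)$ are possible. If $\sum\nu_i=0$, put
\[
k=\frac{\nu_1+\nu_3}2,\qquad l=\frac{\nu_1+\nu_4}2,\qquad m=\frac{\nu_3+\nu_4}2 .
\]
These are integers, and $|k|+|l|+|m|=\max|\nu_i|$. The differences $A-k\eta$, $B-l\eta$ and $\vartheta-m\eta$ lie in $i\pi\Zb$, and their sum lies in $2\pi i\Zb$. The shifts in (S1) remove them, which gives (\ref{exc}).
\end{proof}

\subsection*{D.2 The proof of Theorem \ref{T3}}

By Lemma \ref{gor}, only the first assertion needs proof.

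\emph{A degenerate eigenspace forces exceptional fields.} The ring $\A_\Rg$ is finite and free over the regular ring $\Rg$, and it is defined by $N$ equations in $N$ variables. Its local rings are thus complete intersections. The module $\mathcal V=\Hs\otimes\Rg$ is faithful, by Lemma \ref{basis} and Proposition \ref{cyc}.

Let $\mathcal Y\subset{\rm Spec}\,\A_\Rg$ be the closed set where $\mathcal V$ needs at least two generators. Outside $\mathcal Y$ the module is locally cyclic and faithful, hence invertible. By Lemma \ref{gor}, the closed points of $\mathcal Y$ are the pairs of parameters and eigenvalues with an eigenspace of dimension at least two.

Let $\mathfrak p$ be the generic point of a component of $\mathcal Y$, and let $h$ be its height. This is also the height of $\mathfrak p\cap\Rg$. Since $\mathcal V$ and $\A_\Rg$ are free over $\Rg$, both have depth $h$ at $\mathfrak p$. Suppose that $h\geq4$. By Grothendieck's theorem, $\mathcal V_{\mathfrak p}$ and $(\A_\Rg)_{\mathfrak p}$ are isomorphic on the punctured spectrum. A module of depth at least two equals its module of sections over the punctured spectrum. So the two modules are isomorphic, which contradicts $\mathfrak p\in\mathcal Y$.

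Hence the component projects onto an irreducible closed set of parameters of codimension at most three. At the points of this set, $\Hs$ is not a cyclic module. By Proposition \ref{cyc} and Lemma \ref{four}, the set is covered by the finitely many closed sets obtained from (\ref{cong}) by (S1). It therefore lies in one of them. Its codimension forces $\sum\nu_i=0$, so the fields are exceptional.

\emph{Exceptional fields have a degenerate eigenspace.} By Lemma \ref{gor}, this property is preserved by (S1)--(S4). These symmetries change the signs of $k,l,m$ independently, so assume $k,l\geq0\geq m$. Put
\[
M=\tfrac12(N-1-k-l+m),\qquad M'=M+k+l.
\]
These are non-negative integers with $M+M'\leq N-1$, and $\gamma_M^{++++}=\gamma_{M'}^{----}=0$.

First let $\eta,\alpha_-,\beta_-$ be generic, with (\ref{exc}) kept, and let $\bt$ be separated. Proposition \ref{spec} applies to $\F_M(z)$. After the substitution $\zeta_i\to-\zeta_i$, it applies to $\F_{M'}(\tilde z)$ as well. These two invariant subspaces meet only in zero. Indeed, let ${\rm Re}\,\xi_-\to+\infty$, so that $z$ and $1/\tilde z$ tend to zero. By Lemma \ref{flag}, the subspaces tend to the spans of the spin states with at most $M$, and with at least $N-M'>M$, up spins.

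Take an eigenvalue $\Lambda$ on $\F_M(z)$, with its solution $Q$ of (\ref{TQ1}). We add two strings of roots fixed by the boundaries, a mechanism observed in \cite{WCCZ}:
\[
Y(u)=\prod_{j=1}^k\big(x(u)-x(\zeta_1-j\eta)\big)\prod_{j=1}^l\big(x(u)-x(\zeta_2-j\eta)\big).
\]
Up to a constant, $g(u)Y(u)$ equals
\[
\prod_{j=0}^k\sinh(u-\zeta_1+j\eta)\sinh(u+\zeta_1-j\eta)\prod_{j=0}^l\sinh(u-\zeta_2+j\eta)\sinh(u+\zeta_2-j\eta),
\]
which is even. Hence $\tilde a(u)Y(u-\eta)=a(u)Y(u)$ and $\tilde d(u)Y(u+\eta)=d(u)Y(u)$. So $\tilde Q=YQ$ solves (\ref{TQ2}) and has degree at most $M'$. By Proposition \ref{spec}, $\Lambda$ also occurs on $\F_{M'}(\tilde z)$. Thus there is a plane in $\Hs$ on which every $t(u)$ is a scalar.

Finally, let the parameters tend to the given ones and let $\bt\to0$. The Grassmannian of planes is compact, so such a plane exists in the limit. \qed

\subsection*{D.3 The proof of Corollary \ref{cor}}

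(a) The image of the chain under (S3) and (S4) is not exceptional either. By Lemma \ref{four}, (S1)--(S3) bring this image to a form with $\kappa_0\cdots\kappa_{N-1}\neq0$. For the correspondingly transformed original chain, this is condition (\ref{chi}).

(b) Up to constant factors, $K^-(u)$ and $K^+(u)$ are given by
\[
\cosh v+\frac{\sinh v}{\sinh\eta}\,h^z\sigma^z+\frac{\sinh2v}{2\sinh\eta}\,(h^x\sigma^x+h^y\sigma^y)
\]
with $(v,\vec h)=(u,\vec h_-)$ and $(u+\eta,\vec h_+)$ respectively. In this normalization, for fixed real fields, $t(u;\eta)^\dagger=t(\bar u;\bar\eta)$ and $t(-u;-\eta)=t(u;\eta)$. If $\cosh\eta$ is real, then $\bar\eta\equiv\pm\eta$ modulo $2\pi i$. So $t(u)^\dagger=t(\pm\bar u)$, and the $t(u)$ are commuting normal operators. They have a common eigenbasis, and Theorem \ref{T3} gives the claim. \qed

\begin{thebibliography}{99}
\bibitem{Skl} E. K. Sklyanin, J. Phys. A {\bf 21} (1988) 2375.
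\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, Nucl. Phys. B {\bf 877} (2013) 152, arXiv:1307.2023.
\bibitem{Z} X. Zhang, Y.-Y. Li, J. Cao, W.-L. Yang, K. Shi and Y. Wang, {\it Bethe states of the XXZ spin-$\frac12$ chain with arbitrary boundary fields}, Nucl. Phys. B {\bf 893} (2015) 70.
\bibitem{BP} S. Belliard and R. A. Pimenta, Nucl. Phys. B {\bf 894} (2015) 527.
\bibitem{ABGP} J. Avan, S. Belliard, N. Grosjean and R. A. Pimenta, Nucl. Phys. B {\bf 899} (2015) 229.
\bibitem{FKN} S. Faldella, N. Kitanine and G. Niccoli, J. Stat. Mech. (2014) P01011.
\bibitem{KMN} N. Kitanine, J.-M. Maillet and G. Niccoli, J. Stat. Mech. (2014) P05015, arXiv:1401.4901.
\bibitem{MN} J.-M. Maillet and G. Niccoli, {\it On separation of variables for reflection algebras}, J. Stat. Mech. (2019) 094020.
\bibitem{CYSW2} J. Cao, W.-L. Yang, K. Shi and Y. Wang, {\it On the complete-spectrum characterization of quantum integrable spin chains via the inhomogeneous $T-Q$ relation}, arXiv:1409.5303.
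\bibitem{Qsys} {\it Rational $Q$-systems for integrable spin chains without $U(1)$ symmetry}, arXiv:2512.01551.
\bibitem{Nep} R. I. Nepomechie, J. Phys. A {\bf 37} (2004) 433, hep-th/0304092.
\bibitem{CLSW} J. Cao, H.-Q. Lin, K.-J. Shi and Y. Wang, Nucl. Phys. B {\bf 663} (2003) 487.
\bibitem{NR} R. I. Nepomechie and F. Ravanini, J. Phys. A {\bf 36} (2003) 11391; addendum, ibid. {\bf 37} (2004) 1945; hep-th/0307095.
\bibitem{dGN} J. de Gier and A. Nichols, J. Algebra {\bf 321} (2009) 1132.
\bibitem{ZKP} X. Zhang, A. Kl\"umper and V. Popkov, {\it Phantom Bethe roots in the integrable open spin-$\frac12$ XXZ chain}, arXiv:2102.03299.
\bibitem{CGJS} D. Chernyak, A. M. Gainutdinov, J. L. Jacobsen and H. Saleur, SIGMA {\bf 19} (2023) 046, arXiv:2212.09696.
\bibitem{WCCZ} S. Wu, S. Chen, J. Cao and X. Zhang, {\it Bethe-root configurations and spectral degeneracy in the open XXZ chain with degenerate boundaries}, arXiv:2608.20815.
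\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, Commun. Math. Phys. {\bf 288} (2009) 1.
\bibitem{SV} J. Stokman and B. Vlaar, {\it Koornwinder polynomials and the XXZ spin chain}, J. Approx. Theory {\bf 197} (2015) 69.
\bibitem{KT} A. Kresch and H. Tamvakis, J. Algebraic Geom. {\bf 12} (2003) 777.
\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, Cambridge University Press, 1993.
\bibitem{SGA} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\end{thebibliography}

\end{document}
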